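\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathfrak X}
\newcommand{\Hn}{\mathbb H_n}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\data}{\texttt{data}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\osc}{osc}

\title{A short proof of borderline gradient continuity for\\
variable growth minimizers in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mallick and Sil showed that a local minimizer $w$ of
$\int_\Omega \frac1{p(x)}|\X w|^{p(x)}\dd x$ in the Heisenberg group has a
continuous horizontal gradient when $\X p\in L^{(Q,1)}\log L$. We give a short
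proof of this theorem and of its supremum and oscillation estimates. The proof
follows the mean oscillation of the single field $|\X w|^{(p(x)-2)/2}\X w$, which
obeys the same recursive inequality at every scale. It needs no linearized
comparison estimate and no boundary regularity, and it does not assume an excess
decay theorem. Two examples show that the dependence of the constants in the
original oscillation estimate has to be corrected.
\end{abstract}

\noindent\textbf{Keywords:} Heisenberg group, $p(\cdot)$-Laplacian, gradient
continuity, Lorentz--Zygmund spaces.\smallskip

\noindent\textbf{MSC 2020:} 35B65, 35H20, 35J62.

\tableofcontents

\section{Introduction and main results}

Fix $n\ge1$, and write $\Hn$ for the Heisenberg group and $Q=2n+2$ for its
homogeneous dimension. This note concerns the horizontal gradient $\X w$ of a
local minimizer of
\[
I[w]=\int_\Omega\frac1{p(x)}|\X w|^{p(x)}\dd x
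\]
on a bounded open set $\Omega\subset\Hn$. In Euclidean space, Zhikov \cite{Zhi}
proved higher integrability of the gradient for log-H\"older exponents. For
H\"older exponents the gradient is H\"older continuous, see Acerbi--Mingione
\cite{AM}. At the borderline, Ok \cite{Ok} obtained a continuous gradient for
log-Dini exponents, and Baroni \cite{Bar} treated $\nabla p\in L^{(n,1)}\log L$.
Both conditions fall under the mean oscillation theorem of H\"ast\"o--Lee--Ok
\cite{HLO}.

In $\Hn$, H\"older continuity of the horizontal gradient for a constant exponent
is due to Capogna \cite{Cap}, Zhong \cite{Zho} and Mukherjee--Zhong \cite{MZ}.
Mallick and Sil derived excess decay estimates in \cite{MSdecay} and applied them
to variable exponents in \cite{MS}. Our purpose is a short proof of the main
result of the latter paper, \cite[Theorem~2]{MS}. To state it, let $|\X p|^*$ be
the nonincreasing rearrangement of $|\X p|$, and put
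\[
D(r):=\int_0^{|B_r|}s^{1/Q}(1+|\log s|)\,|\X p|^*(s)\,\frac{\dd s}{s}.
\]
The condition $\X p\in L^{(Q,1)}\log L$ says that $D$ is finite. In that case
$D(r)\le\|\X p\|_{L^{(Q,1)}\log L}$, and $D(r)\to0$ as $r\to0$. As in \cite{MS},
$\data$ stands for $Q,\gamma_1,\gamma_2$ and (an upper bound for)
$\|p\|_{L^1(\Omega)}+\|\X p\|_{L^{(Q,1)}\log L(\Omega)}$.

\begin{theorem}\label{main}
Let $1<\gamma_1\le\gamma_2<\infty$. Let $p:\Omega\to[\gamma_1,\gamma_2]$ belong to
$HW^{1,1}(\Omega)$, with $\X p\in L^{(Q,1)}\log L(\Omega;\R^{2n})$, and let $w$ be a
local minimizer of $I$. Then $\X w$ is continuous in $\Omega$. If
$\int_\Omega|\X w|^{p(x)}\dd x\le K<\infty$, the following also hold.
\begin{enumerate}[(i)]
\item There are $c_0=c_0(\data)\ge1$ and $R_1=R_1(\data,K)>0$ such that
\[
\sup_{B(x_0,R/2)}|\X w|\le c_0\fint_{B(x_0,R)}(1+|\X w|)
\]
whenever $B(x_0,R)\subset\Omega$ and $R\le R_1$.
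\item For $\varepsilon\in(0,1)$ and $A\ge1$ there is
$\tau_1=\tau_1(\data,K,\varepsilon,A,D(\cdot))\in(0,1/4)$ such that
\[
\sup_{B(x_0,R/2)}|\X w|\le A\lambda\quad\Longrightarrow\quad
\osc_{B(x_0,\tau R)}\X w\le\varepsilon\lambda
\]
whenever $B(x_0,R)\subset\Omega$, $\lambda\ge1$ and $0<\tau\le\tau_1$. The
dependence on $D(\cdot)$ may be replaced by dependence on an upper bound for
$\lambda$.
\end{enumerate}
\end{theorem}

For $0<\lambda<1$ one can apply (ii) with $(\varepsilon\lambda,1)$ in place of
$(\varepsilon,\lambda)$. So the implication holds for every $\lambda>0$, with
$\tau_1=\tau_1(\data,K,\varepsilon,A,\lambda)$. In \cite{MS} it is printed with a
$\tau_1$ that depends on neither $\lambda$ nor $D(\cdot)$. That literal statement
is false, both as $\lambda\to0$ and as $\lambda\to\infty$; see
Section~\ref{examples}. The form above is the one addressed by the argument in
\cite{MS}, which assumes $\lambda\ge1$ in its Section~6.3 and chooses a radius at
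which the tail of a Lorentz--Zygmund sum is small.

The proofs in \cite{Bar,HLO,MS} build on the iteration of Kuusi--Mingione
\cite{KM}, which estimates the mean oscillation of the gradient itself. For
exponents above $2$, the natural comparison estimate for gradients is not linear
in the oscillation of $p$. In \cite{Bar,MS} it is linearized under two-sided
bounds on the comparison function of the previous scale, which solves an equation
with a different frozen exponent. Mallick and Sil point out that this causes a gap
in \cite{Bar}, and they handle it by a case analysis. We estimate instead the mean
oscillation $E(B)$ of
\[
G:=|\X w|^{\frac{p(x)-2}2}\X w .
\]
This field does not depend on the scale, and its comparison estimate is already
linear. On every small ball we obtain
\[
E(\delta B)\le\tfrac12E(B)+C\mu(B)\,\Lambda(B)\log\Lambda(B),
\]
where $\mu(B)$ is the mean oscillation of $p$ and $\Lambda(B)$ is the size of $G$
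on $B$. The theorem follows by summing this inequality. Comparison functions at
different scales never meet.

Apart from classical inequalities (Sobolev--Poincar\'e, Gehring, and the
monotonicity of $|z|^{q-2}z$), we quote only the $C^{1,\alpha}$ estimate for a
constant exponent. Several steps are known in substance, and we include their
proofs. Lemma~\ref{exponent} follows \cite{KM,Bar,Spa}, and Lemma~\ref{higher} is
Zhikov's argument. Freezing $p$ at its mean comes from \cite{Bar}, and the
treatment of the logarithm in Lemma~\ref{comparison} goes back to \cite{AM}.
Lemma~\ref{decay} is a form of \cite[Theorem~2]{MSdecay}, whose Euclidean
counterpart is in \cite{GM,Ham}. The idea of deducing it from an energy estimate,
by separating a degenerate and a nondegenerate case, is from \cite{MSdecay}. We
replace the Caccioppoli inequalities and the iteration used there by a second
application of the same energy estimate.

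Sections~\ref{notations} and~\ref{prelim} contain notation and preparatory lemmas,
and Section~\ref{highersec} gives higher integrability. Theorem~\ref{main} is
proved in Section~\ref{border}. The examples in Section~\ref{examples} are not
used in the proof.

\section{Notations}\label{notations}

\begin{itemize}
\item We identify $\Hn$ with $\R^{2n+1}$. The horizontal gradient is
$\X=(X_1,\dots,X_{2n})$, where $X_i=\partial_i-\frac12x_{n+i}\partial_{2n+1}$ and
$X_{n+i}=\partial_{n+i}+\frac12x_i\partial_{2n+1}$ for $1\le i\le n$. The spaces
$HW^{1,q}$ and $HW^{1,q}_0$ are the horizontal Sobolev spaces.
\item Balls refer to the Carnot--Carath\'eodory distance $d$, which is geodesic. A
ball $B_r$ of radius $r$ has measure $c_nr^Q$. We write $sB$ for the ball
concentric with $B$ whose radius is $s$ times as large.
\item We put $(f)_B=\fint_Bf$, $\|f\|_B=(\fint_B|f|^2)^{1/2}$ and
$\osc_Bf=\sup_{x,y\in B}|f(x)-f(y)|$. Suprema are essential suprema.
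\item For $z\in\R^{2n}$, let $V_q(z)=|z|^{(q-2)/2}z$ and $\A_q(z)=|z|^{q-2}z$. Also
$q'=q/(q-1)$ and $N=\max\{2,\gamma_1'\}$.
\item Unless stated otherwise, the constants $C$, and those implicit in $\approx$,
depend only on $\data$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Function spaces}

For $1\le\theta<Q$ and $1/t=1/\theta-1/Q$, the Sobolev--Poincar\'e inequality
\cite{Jer,HK} reads
\begin{equation}\label{SP}
\Big(\fint_{B_r}|u-(u)_{B_r}|^t\Big)^{1/t}
\le C(Q,\theta)\,r\Big(\fint_{B_r}|\X u|^\theta\Big)^{1/\theta}.
\end{equation}
Let $\chi=Q/(Q-1)$, and let $k$ be a median of $u$ on $B_r$. The case $\theta=1$,
applied to truncations of $|u-k|^{s-1}(u-k)$, gives the usual variant
\begin{equation}\label{SP2}
\Big(\fint_{B_r}|u-k|^{\chi s}\Big)^{1/(\chi s)}
\le C(Q,\gamma_2)\,r\Big(\fint_{B_r}|\X u|^s\Big)^{1/s},\qquad 1\le s\le\gamma_2 .
\end{equation}
We use Gehring's lemma in its local form, see \cite[Theorem~3.3]{ZG}.

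\begin{proposition}\label{gehring}
Let $\kappa>1$, and let $0\le U\in L^1(B_0)$ satisfy
$\fint_BU\le b\,(\fint_{2B}U^{1/\kappa})^\kappa$ whenever $2B\subset B_0$. Then
$\fint_{\frac12B_0}U^{1+\sigma}\le C(\fint_{B_0}U)^{1+\sigma}$, where
$\sigma\in(0,1)$ and $C$ depend only on $Q,\kappa,b$.
\end{proposition}

The hypothesis on $\X p$ enters through the next lemma. Put
\[
\mu_t(B):=\Big(\fint_B|p-(p)_B|^t\Big)^{1/t},\qquad
\omega(r):=\frac{D(r)}{\log(1/r)}\quad(0<r\le1/e).
\]
The function $\omega$ is nondecreasing, and $\omega(r)\le C/\log(1/r)$.

\begin{lemma}\label{exponent}
Let $t\ge2$ and $r\le1/e$. For any balls $B_j\subset\Omega$ of radii $2^{-j}r$,
\begin{equation}\label{sum}
\sum_{j\ge0}\mu_t(B_j)\le C(Q,t)\,\omega(r).
\end{equation}
Moreover, $\osc_Bp\le C(Q)\,\omega(r)$ for every ball $B\subset\Omega$ of radius
$r$. In particular, we may take $p$ continuous.
\end{lemma}

\begin{proof}
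Let $1/\theta=1/Q+1/t$, so that $1<\theta<Q$. By \eqref{SP} and the embedding
$L^{(\theta,1)}\subset L^\theta$,
\[
\mu_t(B_j)\le C|B_j|^{-1/t}\|\X p\|_{L^\theta(B_j)}
\le C\int_0^{|B_j|}\Big(\frac s{|B_j|}\Big)^{1/t}s^{1/Q}|\X p|^*(s)\,\frac{\dd s}s .
\]
For fixed $s$, the numbers $(s/|B_j|)^{1/t}$ with $|B_j|\ge s$ have a bounded
geometric sum. Since $\log(1/r)\le C(1+|\log s|)$ for $s\le|B_0|$, this proves
\eqref{sum}.

Next let $y\in B=B(x,r)$ be a Lebesgue point of $p$. On a geodesic from $y$ to $x$,
take the point $y_j$ at distance $\min\{d(x,y),2^{-j}r\}$ from $y$. The balls
$B_j=B(y_j,2^{-j}r)$ are nested, $B_0=B$, and $(p)_{B_j}\to p(y)$. Hence
$|p(y)-(p)_B|\le2^Q\sum_j\mu_2(B_j)\le C\omega(r)$.
\end{proof}

\subsection{Algebraic lemmas}

Uniformly for $q\in[\gamma_1,\gamma_2]$, we have the classical relations (see
\cite{Ham})
\begin{equation}\label{V}
|V_q(z)-V_q(y)|^2\approx(|z|+|y|)^{q-2}|z-y|^2
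\approx\langle\A_q(z)-\A_q(y),z-y\rangle .
\end{equation}

\begin{lemma}\label{young}
For $q\in[\gamma_1,\gamma_2]$, $m\ge0$, $\varepsilon>0$ and $y,z\in\R^{2n}$,
\[
m|z|^{q-1}|z-y|\le\varepsilon|V_q(z)-V_q(y)|^2+C_\varepsilon(m^2+m^N)|z|^q .
\]
\end{lemma}

\begin{proof}
If $q\ge2$ or $|y|\le2|z|$, then \eqref{V} gives
$|z|^{q-1}|z-y|\le C|z|^{q/2}|V_q(z)-V_q(y)|$, and we apply Young's inequality with
exponents $2,2$. Otherwise $|z-y|\approx|z|+|y|$, so
$|z-y|^q\le C|V_q(z)-V_q(y)|^2$. We then use the exponents $q,q'$ and note that
$2\le q'\le N$.
\end{proof}

\subsection{Subelliptic \texorpdfstring{$q$}{q}-harmonic functions}

\begin{theorem}[{\cite[Theorem~1.3]{MZ}, \cite[Theorem~1.3]{Muk}}]\label{MZ}
Let $q\in[\gamma_1,\gamma_2]\cup\{2\}$. Let
$f\in C^1(\R^{2n})\cap C^2(\R^{2n}\setminus\{0\})$ satisfy
\[
L^{-1}|z|^{q-2}\,\mathrm{Id}\le\nabla^2f(z)\le L|z|^{q-2}\,\mathrm{Id},
\qquad|\nabla f(z)|\le L|z|^{q-1}.
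\]
If $u\in HW^{1,q}(B)$ is a weak solution of
$\operatorname{div}_{\mathbb H}\nabla f(\X u)=0$, then
\[
\osc_{\delta B}\X u\le C\delta^\alpha\Big(\fint_B|\X u|^q\Big)^{1/q},
\qquad0<\delta\le\tfrac12,
\]
where $C$ and $\alpha\in(0,1)$ depend only on $Q,\gamma_1,\gamma_2,L$.
\end{theorem}

The uniformity in $q$ is explicit in \cite{Muk}. There $s^{q-1}$ is replaced by a
function $g(s)$, and the constants depend on $g$ only through bounds for
$sg'(s)/g(s)$. The estimate is written there for mean oscillations, which is
equivalent by Campanato's telescoping argument. When $f(z)=|z|^q/q$, we call $u$
\emph{$q$-harmonic}.

\begin{lemma}\label{decay}
There are $C,\beta>0$ and $\delta_0\in(0,\frac14]$, depending only on
$Q,\gamma_1,\gamma_2$, with the following property. If $q\in[\gamma_1,\gamma_2]$,
$v\in HW^{1,q}(B)$ is $q$-harmonic and $W=V_q(\X v)$, then
\[
\osc_{\delta B}W\le C\delta^\beta\|W-\zeta\|_B
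\qquad\text{for all }\zeta\in\R^{2n}\text{ and }0<\delta\le\delta_0 .
\]
\end{lemma}

\begin{proof}
Put $E_0=\|W-\zeta\|_B$. Theorem~\ref{MZ} with $\delta=\frac12$ gives
$\sup_{\frac12B}|\X v|\le C\|W\|_B^{2/q}$. By \eqref{V},
$|V_q(z)-V_q(y)|^2\le C(|z|+|y|)^{q-1}|z-y|$. Theorem~\ref{MZ} therefore yields
\begin{equation}\label{energydecay}
\osc_{\delta B}W\le C\delta^{\alpha/2}\|W\|_B\le C\delta^{\alpha/2}(E_0+|\zeta|),
\qquad0<\delta\le\tfrac12 .
\end{equation}
This proves the lemma if $|\zeta|\le ME_0$, where $M\ge1$ is fixed below. Suppose
that $|\zeta|>ME_0$. Multiplying $v$ by a constant, we may assume $|\zeta|=1$. Then
$V_q$ and $V_q^{-1}$ fix $\zeta$ and are uniformly Lipschitz on
$\{|z-\zeta|\le\frac12\}$.

The function $h(z)=|\zeta+z|^q/q-\langle\zeta,z\rangle$ has $\nabla h(0)=0$, and
$\nabla^2h(0)$ has eigenvalues $1$ and $q-1$. Let $P$ be its second order Taylor
polynomial at $0$. Take a smooth cutoff $\psi$ that equals $1$ for $|z|\le1$ and
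$0$ for $|z|\ge2$. For $\epsilon\le\frac14$, put
\[
f(z)=P(z)+\psi(z/\epsilon)\,\big(h(z)-P(z)\big).
\]
Then $|\nabla^2f-\nabla^2P|\le C\epsilon$. We fix $\epsilon$ so small that $f$
satisfies the hypotheses of Theorem~\ref{MZ} with exponent $2$.

Let $B'=2\delta_0B$. By \eqref{energydecay},
\[
\sup_{B'}|W-\zeta|\le\osc_{B'}W+\|W-\zeta\|_{B'}
\le C\delta_0^{\alpha/2}+\delta_0^{-Q/2}/M .
\]
Choosing first $\delta_0$ small and then $M$ large, we get
$|\X v-\zeta|\le\epsilon$ on $B'$. The function $u=v-\sum_{i\le2n}\zeta_ix_i$ has
$\X u=\X v-\zeta$, so $\nabla f(\X u)=\A_q(\X v)-\zeta$ is divergence free in $B'$.
Theorem~\ref{MZ} with exponent $2$ gives, for $\delta\le\delta_0$ and some
$\alpha_2>0$,
\[
\osc_{\delta B}W\le C\osc_{\delta B}\X u\le C\delta^{\alpha_2}\|\X u\|_{B'}
\le C\delta^{\alpha_2}E_0 .\qedhere
\]
\end{proof}

\subsection{Subelliptic \texorpdfstring{$p(x)$}{p(x)}-Laplacian}

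A local minimizer is a function $w\in HW^{1,1}_{\rm loc}(\Omega)$ with
$|\X w|^p\in L^1_{\rm loc}(\Omega)$ whose energy cannot be lowered by a compactly
supported perturbation. We use only its Euler--Lagrange equation
\begin{equation}\label{EL}
\int_\Omega\langle\A_{p(x)}(\X w),\X\phi\rangle\dd x=0,
\end{equation}
for compactly supported $\phi\in HW^{1,1}(\Omega)$ with $|\X\phi|^p\in L^1$. Since
continuity is a local property, we assume from now on that
$\int_\Omega|\X w|^p\le K<\infty$. Put
\[
G:=V_{p(x)}(\X w),\qquad E(B):=\|G-(G)_B\|_B,\qquad\Lambda(B):=e+\|G\|_B ,
\]
and note that $|G|^2=|\X w|^p$.

A ball is \emph{small} if it lies in $\Omega$ and has radius $r\le R_1$. Here
$R_1\le1/(e+K)$. We shall decrease $R_1$ twice, depending only on $\data$, to make
$\osc_Bp$ small. For a small ball $B$ we have $\|G\|_B^2\le Cr^{-Q-1}$. With
Lemma~\ref{exponent}, this gives
\begin{equation}\label{log}
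\log\Lambda(B)\le C\log(1/r),\qquad\omega(r)\log\Lambda(B)\le C,\qquad
\Lambda(B)^{\osc_Bp}\le C .
\end{equation}

\section{Higher integrability}\label{highersec}

\begin{lemma}\label{higher}
There is $\sigma=\sigma(\data)\in(0,1)$ such that
$\fint_{\frac12B}|G|^{2+2\sigma}\le C\Lambda(B)^{2+2\sigma}$ for every small ball
$B$.
\end{lemma}

\begin{proof}
Let $U=1+|G|^2$ and $\kappa=\min\{\gamma_1,1+1/Q\}$, so that $1<\kappa<\chi$. By
Proposition~\ref{gehring}, it suffices to show that
$\fint_BU\le C(\fint_{2B}U^{1/\kappa})^\kappa$ whenever $2B$ is small.

Let $r$ be the radius of $B$. Let $p_-$ and $p_+$ be the infimum and supremum of
$p$ on $2B$, and put $s=p_-/\kappa\ge1$. We take $R_1$ so small that
$p_+\le\chi s$. By \eqref{SP2} and $|\X w|^{p_-}\le U$,
\[
\fint_{2B}\Big|\frac{w-k}r\Big|^{p_+}
\le C\Big(\fint_{2B}U^{1/\kappa}\Big)^{\kappa p_+/p_-}
\le C\Lambda(2B)^{2(p_+-p_-)}\Big(\fint_{2B}U^{1/\kappa}\Big)^\kappa
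\le C\Big(\fint_{2B}U^{1/\kappa}\Big)^\kappa .
\]
Here we used $(\fint_{2B}U^{1/\kappa})^\kappa\le\fint_{2B}U\le\Lambda(2B)^2$ and
\eqref{log}.

Take $\psi\in C_c^\infty(2B)$ with $0\le\psi\le1$, $\psi=1$ on $B$ and
$|\X\psi|\le C/r$. Test \eqref{EL} with $\psi^{\gamma_2}(w-k)$. Since
$(\gamma_2-1)p'\ge\gamma_2$, Young's inequality gives
\[
\int\psi^{\gamma_2}|\X w|^p
\le\gamma_2\int\psi^{\gamma_2-1}|\X w|^{p-1}|\X\psi||w-k|
\le\frac12\int\psi^{\gamma_2}|\X w|^p
+C\int_{2B}\Big(1+\Big|\frac{w-k}r\Big|^{p_+}\Big).
\]
Since $U\ge1$, the two displays prove the required inequality.
\end{proof}

\section{Borderline continuity}\label{border}

We fix $t=4+4/\sigma$ and write $\mu=\mu_t$. We decrease $R_1$ for the last time,
so that
\[
\nu:=2(N+1)\osc_Bp\le\sigma/2\qquad\text{for every small ball }B.
\]

\subsection{Comparison estimates}

\begin{lemma}\label{comparison}
Let $B$ be small, $q=(p)_B$ and $\Lambda=\Lambda(B)$. There is a $q$-harmonic
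function $v\in HW^{1,q}(\frac12B)$ such that
\[
\|G-V_q(\X v)\|_{\frac12B}\le C\mu(B)\,\Lambda\log\Lambda .
\]
\end{lemma}

\begin{proof}
Write $z=\X w$ and $a=(p-q)\log|z|$, with $a=0$ where $z=0$. Then
\[
\A_p(z)=e^a\A_q(z),\qquad G=e^{a/2}V_q(z),\qquad
|a|\le2|p-q|\,\big|\log|G|\big| .
\]
Put $H=e^{(N+1)|a|}|G|^2$ and $T=1+|G|/\Lambda$. We claim that
\begin{equation}\label{H}
(1+\log^2|G|)\,H\le C(\Lambda\log\Lambda)^2\,T^{2+\sigma}\qquad\text{on }B.
\end{equation}
Where $|G|\le1$, we have $H\le|G|^{2-\nu}\le|G|$, and the left side is bounded.
Where $|G|>1$, we have $H\le(\Lambda T)^{2+\nu}\le C\Lambda^2T^{2+\sigma/2}$ by
\eqref{log}, and $\log|G|\le\log\Lambda+\log T\le CT^{\sigma/4}\log\Lambda$. This
proves \eqref{H}.

Lemma~\ref{higher} gives $\fint_{\frac12B}T^{2+2\sigma}\le C$, so
$H\in L^1(\frac12B)$. Both $|z|^q$ and $|\A_p(z)|^{q'}$ are at most $H$. Hence
$w\in HW^{1,q}(\frac12B)$, and \eqref{EL} extends by density from
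$C_c^\infty(\frac12B)$ to $HW^{1,q}_0(\frac12B)$.

Let $v$ minimize $\int_{\frac12B}|\X v|^q$ in $w+HW^{1,q}_0(\frac12B)$. Write
$y=\X v$ and $m=|e^a-1|$. Testing both equations with $w-v$ and using \eqref{V},
we get
\[
\|V_q(z)-V_q(y)\|_{\frac12B}^2
\le C\fint_{\frac12B}\langle\A_q(z)-\A_p(z),z-y\rangle
\le C\fint_{\frac12B}m|z|^{q-1}|z-y| .
\]
Apply Lemma~\ref{young} and absorb. Since $|G-V_q(z)|^2\le m^2|z|^q$ and
$m\le\min\{1,|a|\}\,e^{|a|}$, we find
\[
\|G-V_q(y)\|_{\frac12B}^2\le C\fint_{\frac12B}(m^2+m^N)|z|^q
\le C\fint_{\frac12B}a^2H
\overset{\eqref{H}}{\le}
C(\Lambda\log\Lambda)^2\fint_{\frac12B}|p-q|^2\,T^{2+\sigma}.
\]
By H\"older's inequality with exponents $t/2$ and $(2+2\sigma)/(2+\sigma)$, the
last average is at most $C\mu(B)^2$.
\end{proof}

\begin{proposition}\label{onestep}
There is $\delta\in\{2^{-1},2^{-2},\dots\}$, depending only on
$Q,\gamma_1,\gamma_2$, such that every small ball $B$ satisfies
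\begin{equation}\label{step}
E(\delta B)\le\tfrac12E(B)+C\mu(B)\,\Lambda(B)\log\Lambda(B).
\end{equation}
\end{proposition}

\begin{proof}
Let $W=V_q(\X v)$, with $v$ from Lemma~\ref{comparison}. Apply Lemma~\ref{decay}
on $\frac12B$ with $\zeta=(G)_B$. For $\delta\le\delta_0/2$, this gives
\[
E(\delta B)\le\osc_{\delta B}W+\|G-W\|_{\delta B}
\le C\delta^\beta E(B)+C\delta^{-Q/2}\|G-W\|_{\frac12B},
\]
with $C=C(Q,\gamma_1,\gamma_2)$. Choose $\delta$ with $C\delta^\beta\le\frac12$,
and use Lemma~\ref{comparison}.
\end{proof}

\subsection{Pointwise bound}

Given a small ball $B(x,r)$, we write $r_j=\delta^jr$, $B_j=B(x,r_j)$,
$E_j=E(B_j)$ and $\mu_j=\mu(B_j)$. We have
\begin{equation}\label{telescope}
|(G)_{B_{j+1}}-(G)_{B_j}|\le\delta^{-Q}E_j,\qquad
\sum_{j\ge i}\mu_j\le C\omega(r_i),
\end{equation}
where the second inequality follows from \eqref{sum}.

\begin{proposition}\label{bounded}
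We have $\Lambda(B_j)\le C\Lambda(B_0)$ for all $j$. Consequently,
$\sup_{\frac12B}|G|\le C\Lambda(B)$ for every small ball $B$.
\end{proposition}

\begin{proof}
Put $Y_j=e+|(G)_{B_j}|+2\delta^{-Q}E_j$, so that
$\Lambda(B_j)\le Y_j\le C\Lambda(B_j)$. By \eqref{step} and \eqref{telescope},
\begin{equation}\label{Y}
Y_{j+1}\le Y_j(1+C\mu_j\log Y_j),\qquad\text{and hence}\qquad
\log Y_{j+1}\le(1+C\mu_j)\log Y_j .
\end{equation}
Since $\omega(r)\le C$, it follows from \eqref{log} that
\[
\log Y_j\le e^{C\omega(r)}\log Y_0\le\log Y_0+C\omega(r)\log Y_0\le\log Y_0+C .
\]
This is the first assertion. For the second, let $x\in\frac12B$ be a Lebesgue
point of $G$. Apply the first assertion to the ball about $x$ with half the radius
of $B$, and let $j\to\infty$.
\end{proof}

\subsection{Continuity}

\noindent\textbf{Proof of Theorem~\ref{main}.}\smallskip

\noindent\textbf{Step 1:} \underline{The supremum estimate.}
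Put $u=1+|\X w|$. Let $B$ be small, and let $q$ be the value of $p$ at its centre.
On $\frac12B$, Proposition~\ref{bounded} gives $u\le2+|G|^2\le C\Lambda(B)^2$. So
$u^{|p-q|}\le C$ there by \eqref{log}, and $u^q\approx u^p\approx1+|G|^2$.
Applying Proposition~\ref{bounded} to $\frac12B$, we obtain
\begin{equation}\label{supq}
\sup_{\frac14B}u^q\le C\Lambda(\tfrac12B)^2\le C\fint_{\frac12B}u^q .
\end{equation}

We lower the exponent by the usual weighted supremum argument. Let $B(x_0,R)$ be
small, and put $\rho(x)=R-d(x,x_0)$ and $M=\sup_{B(x_0,R)}\rho^Qu$. Applied to the
balls $B(x,\rho(x))$, the first inequality in \eqref{supq} gives
$u\le C(1+K\rho^{-Q})$, so $M<\infty$. Choose a Lebesgue point $x$ of $u$ with
$\rho(x)^Qu(x)\ge M/2$. On $B(x,\rho(x)/2)$ we have $u\le2^QM\rho(x)^{-Q}$. Hence
\eqref{supq}, with $q=p(x)$, gives
\[
(M/2)^q\le\rho(x)^{Qq}u(x)^q\le CM^{q-1}\int_{B(x_0,R)}u .
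\]
Thus $M\le C\int_{B(x_0,R)}u$. Since $\rho\ge R/2$ on $B(x_0,R/2)$, this proves
(i).\smallskip

\noindent\textbf{Step 2:} \underline{Continuity.}
Let $B(x_0,2r)$ be small, and put $\Lambda=\Lambda(B(x_0,2r))$. For
$x\in B(x_0,r)$, consider the balls $B_j=B(x,r_j)$. By Proposition~\ref{bounded},
$E_j\le\Lambda(B_j)\le C\Lambda$. Iterating \eqref{step} from the index $i$ gives
\[
E_j\le C2^{i-j}\Lambda+C\Lambda\log\Lambda\sum_{l=i}^{j-1}2^{l-j}\mu_l,
\qquad j\ge i .
\]
We sum over $j\ge2i$ and use \eqref{telescope}:
\begin{equation}\label{tail}
\sum_{j\ge2i}E_j\le C\Lambda\eta_i,\qquad\text{where}\quad
\eta_i:=2^{-i}+\omega(r_i)\log\Lambda\to0\quad\text{as }i\to\infty.
\end{equation}
By \eqref{telescope} again, the continuous functions $x\mapsto(G)_{B(x,r_j)}$
converge uniformly on $B(x_0,r)$. So $G$ is continuous, and so is
$\X w=|G|^{2/p-1}G$.\smallskip

\noindent\textbf{Step 3:} \underline{The oscillation estimate.}
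In the situation of (ii), use Step 2 with $r=\frac14\min\{R,R_1\}$, and let
$q=p(x_0)$. Since $B(x_0,4r)$ is small and $B(x_0,2r)\subset B(x_0,R/2)$,
\eqref{supq} and $\lambda\ge1$ give
\begin{equation}\label{size}
\Lambda^{2/q}\le CA\lambda .
\end{equation}
If $x\in B^*:=B(x_0,r_{2i+1})$, then $B(x,r_{2i+1})\subset B(x_0,r_{2i})$. By
\eqref{telescope} and \eqref{tail},
\[
|G(x)-(G)_{B(x_0,r_{2i})}|
\le|G(x)-(G)_{B(x,r_{2i+1})}|+\delta^{-Q}E(B(x_0,r_{2i}))\le C\Lambda\eta_i .
\]
Now write
\[
\Lambda^{-2/q}\X w
=\Psi\Big(\big(\tfrac2p-\tfrac2q\big)\log\Lambda,\ p,\ G/\Lambda\Big),
\qquad\Psi(b,s,\zeta):=e^b|\zeta|^{2/s-1}\zeta .
\]
On $B^*$, the three arguments of $\Psi$ stay in a compact subset of
$\R\times[\gamma_1,\gamma_2]\times\R^{2n}$ determined by $\data$, by \eqref{log}
and Proposition~\ref{bounded}. Each of them oscillates by at most $C\eta_i$ there,
by Lemma~\ref{exponent} and the bound just proved. The map $\Psi$ is uniformly
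continuous on that compact set. In view of \eqref{size}, there is
$\eta_*=\eta_*(\data,\varepsilon,A)>0$ such that
\[
\eta_i\le\eta_*\quad\Longrightarrow\quad\osc_{B^*}\X w\le\varepsilon\lambda .
\]

By \eqref{log}, $\log\Lambda\le C\log(1/r_i)$, and therefore
$\eta_i\le2^{-i}+CD(\delta^i)$. So we can fix an $i$ with $\eta_i\le\eta_*$ in
terms of $\data,\varepsilon,A$ and $D(\cdot)$. By \eqref{size}, we also have
$\eta_i\le2^{-i}+C\log(eA\lambda)/i$. Hence an upper bound for $\lambda$ can be
used in place of $D(\cdot)$.

Finally, $c_nR^Q\le|\Omega|\le\|p\|_{L^1(\Omega)}$, so $R\le\bar R$ for some
$\bar R=\bar R(\data)$. With
$\tau_1=\frac14\delta^{2i+1}\min\{1,R_1/\bar R\}$ we have
$B(x_0,\tau_1R)\subset B^*$. This proves (ii). \qed

\begin{remark}
The same argument shows that $\X w$ is continuous whenever $p$ is Dini continuous,
with no logarithmic weight. Such a $p$ is log-H\"older continuous, so the last
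inequality in \eqref{log} holds. Together with the smallness of $\osc_Bp$, this is
all that Proposition~\ref{onestep} requires. The sums $\sum_{j\ge i}\mu_j$ are
bounded by tails of the Dini integral. Then \eqref{Y} gives
$\Lambda(B_j)\le\Lambda(B_0)^C$, and Step 2 applies with this bound.
\end{remark}

\section{The constants in the oscillation estimate}\label{examples}

We show that neither the condition $\lambda\ge1$ nor the dependence on $D(\cdot)$
can simply be dropped from (ii). Let $e_1=(1,0,\dots,0)\in\R^{2n}$.

\begin{example}[Small $\lambda$]
Let $\Omega=B(0,1)$, $p=3-x_1^2$ and $0<\lambda<1$. Let $w$ be a function of $x_1$
with $\X w=\lambda^{2/(p-1)}e_1$. Then $\A_p(\X w)=\lambda^2e_1$ is constant, so
$w$ is a local minimizer by convexity. Its energy is at most $|\Omega|$, and
$|\X w|\le\lambda=|\X w(0)|$. However, $|\X w(x)|/\lambda\to0$ as $\lambda\to0$
whenever $x_1\ne0$. So for $A=1$ and $\varepsilon=\frac12$, no $\tau_1$ works for
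all $\lambda>0$.
\end{example}

\begin{example}[Large $\lambda$]
Fix a nonzero $\phi\in C_c^\infty(B(0,1))$ with $0\le\phi\le1$. For $\lambda\ge e$,
let $\phi_\lambda$ be its Heisenberg dilate by the factor $\lambda^{-2}$, which is
supported in $B(0,\lambda^{-2})$. Put
\[
R=1/\lambda,\qquad\Omega=B(0,R),\qquad p=2+\phi_\lambda/\log\lambda .
\]
Since $|\X p|\le C\lambda^2/\log\lambda$, and $\X p$ vanishes outside
$B(0,\lambda^{-2})$, the $\data$ stay bounded as $\lambda\to\infty$.

Let $w$ minimize $I$ in $\lambda x_1+HW^{1,2}_0(\Omega)$. Then
$I[w]\le I[\lambda x_1]\le(\frac12+o(1))\lambda^2|\Omega|\to0$. Moreover,
$s^2/2\le s^p/p+\frac12$ for $s\ge0$, and $(\X w)_\Omega=\lambda e_1$. It follows
that $\|\X w/\lambda-e_1\|_\Omega\to0$. By (i),
$\sup_{B(0,R/2)}|\X w|\le A\lambda$ for a fixed $A$ and all large $\lambda$.

Suppose that (ii) held with $\tau_1=\tau_1(\data,K,\varepsilon,A)$. For each
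$\varepsilon$, the ball $B(0,\tau_1R)$ would eventually contain
$B(0,\lambda^{-2})$, and the mean of $\X w/\lambda$ over $B(0,\tau_1R)$ would tend
to $e_1$. Hence $\sup_{B(0,\lambda^{-2})}|\X w/\lambda-e_1|\to0$. The fields
$\A_p(\X w)/\lambda=e^{\phi_\lambda}\A_p(\X w/\lambda)$ are divergence free. After
dilation to $B(0,1)$, they would converge uniformly to $e^\phi e_1$. This forces
$X_1\phi=0$, which is impossible for a nonzero function with compact support.
\end{example}

\end{document}
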